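\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\title{High Frequency Invisibility of Smooth Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of a plane wave by a smooth obstacle in $\RR^3$ with an impedance boundary condition and no absorption. For every constant impedance $\lambda>0$ there are strictly convex bodies, arbitrarily close to a ball, whose total cross section tends to zero along a sequence of frequencies $k_n\to\infty$. Neither the body nor the impedance depends on $n$, and no averaging is involved. In fact, every number between zero and four geometrical cross sections is a limit point of the total cross section. The same behavior is obtained for an arbitrary body with smooth connected boundary by a suitable choice of a smooth positive impedance.
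\end{abstract}

\section{Introduction}

Aleksenko and Plakhov \cite{AP} found mirror bodies which return all rays of a given direction to that direction. Lakshtanov, Sleeman and Vainberg \cite{LSV} asked whether such a body can be invisible to waves. They studied a non-convex polyhedron with an impedance boundary condition. Without absorption, they proved that its total cross section, averaged over shrinking intervals of the impedance, tends to zero along a sequence of frequencies. Absolute invisibility is excluded by Rellich's lemma, so this asymptotic form of invisibility is the natural one.

Their mechanism is that of geometrical optics, and it needs a body with edges and concave parts. A smooth strictly convex body is at the opposite extreme. It deflects every ray which meets it transversally, and for real impedance the reflection coefficient has modulus one. Its total cross section is therefore expected to tend to $2\Theta$, where $\Theta$ is the area of its shadow. For the Dirichlet and Neumann conditions this is a classical theorem, see \cite{MT,MeT}. For the polyhedron of \cite{LSV} the cross section oscillates between $0$ and $4\Theta$ in the limit of small absorption. Upper bounds by $4\Theta$, for non-trapping obstacles and in the mean for general ones, were obtained in \cite{LV}.

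We show that classical invisibility is not needed for invisibility to waves. With the boundary condition of \cite{LSV} and any positive impedance, the whole range $[0,4\Theta]$ is attained by one smooth strictly convex body. In particular, the law $\sigma\to2\Theta$ is false for lossless convex obstacles.

The energy is carried around the body by surface waves. This idea is known in electrical engineering. A modulated reactance couples surface waves to space waves \cite{OH}, and lossless surfaces which receive a beam, transport it and emit it again were designed in \cite{KT,TKDT}. Kwon \cite{K} applied this to the cloaking of large cylinders. These are designs for one frequency, supported by numerical computation. Here the obstacle is fixed and smooth while $k\to\infty$. Its modulation on the scale of the wavelength is then smaller than any power of $1/k$, and has to be compensated by a resonance. Resonances produced by surface waves were studied in \cite{SV,FG}, and we use the Gaussian beam quasimodes of Babich, Lazutkin and Ralston, see \cite{R}. We know of no earlier example of a smooth impenetrable obstacle with $\liminf_{k\to\infty}\sigma(k)=0$.

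Let $\OO\subset\RR^3$ be a bounded domain with connected $C^\infty$ boundary $\Sigma$ and outer unit normal $n$, and let $\Omega=\RR^3\setminus\overline\OO$. For $k>0$ and $\omega\in S^2$, the scattered field $u$ is the solution of
\begin{equation}\label{helm}
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad
\Big(\frac{\partial}{\partial n}+k\lambda\Big)(u+e^{ik\omega\cdot x})=0\ \text{ on }\Sigma
\end{equation}
which is outgoing:
\[
u(x)=\frac{e^{ik|x|}}{|x|}u_\infty(x/|x|)+O(|x|^{-2}),\qquad |x|\to\infty .
\]
The impedance $\lambda\in C^\infty(\Sigma)$ is real and does not depend on $k$. The \emph{total cross section} is $\sigma(k,\omega)=\|u_\infty\|^2_{L_2(S^2)}$. The \emph{geometrical cross section} $\Theta(\omega)$ is the area of the orthogonal projection of $\OO$ along $\omega$. We use the standard facts \cite{CK} that the problem is uniquely solvable, that the limiting absorption principle holds, that the scattering matrix is unitary, and that $\sigma$ depends continuously on $k,\omega,\lambda$ and $\Sigma$.

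Strict convexity will mean positive Gaussian curvature. Convex bodies containing the origin are given the $C^\infty$ topology of their radial functions. A residual set is one which contains a countable intersection of open dense sets; by Baire's theorem it is dense. Our main results are the following.

\begin{theorem}\label{t1}
Let $\lambda>0$ be a constant. Every $C^\infty$ neighborhood of the unit ball contains a non-empty open set $\mathcal U$ of strictly convex bodies with the following property. For each $\omega\in S^2$ and all $\OO$ in a residual subset of $\mathcal U$, every number in $[0,4\Theta(\omega)]$ is a limit point of $\sigma(k,\omega)$ as $k\to\infty$. In particular,
\[
\lim_{n\to\infty}\sigma(k_n,\omega)=0\quad\text{for some sequence }k_n\to\infty .
\]
\end{theorem}

If the impedance may vary along the boundary, the shape can be prescribed.

\begin{theorem}\label{t2}
Let $\OO$ be any bounded domain with connected $C^\infty$ boundary. There is a non-empty open set $\mathcal U\subset C^\infty(\Sigma)$ of positive functions such that, for each $\omega\in S^2$, the conclusion of Theorem \ref{t1} holds for all $\lambda$ in a residual subset of $\mathcal U$.
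\end{theorem}

\noindent\textbf{Consequence.} In both theorems one obstacle can be chosen so that the conclusion holds for a residual set of directions $\omega$, containing any countable set given in advance. The frequencies depend on the direction.

\medskip
\noindent\textbf{Remark.} After a dilation, the body in Theorem \ref{t1} encloses any given bounded object. The invisibility is a narrow-band effect, and we obtain no rate for $\sigma(k_n,\omega)\to0$. The positivity of $\lambda$ is essential to the proof, and nothing is claimed for the Dirichlet or Neumann condition.

\medskip
Section 2 describes the rays of the surface waves and the mechanism of invisibility. In section 3 we state the main lemma, on an approximate solution, and prove the a priori estimate which justifies it. The approximate solution is constructed in sections 4 and 5, with one technical proof placed in Appendix I. The theorems are proved in section 6. Section 7 supplies the obstacles whose rays have the required geometry.

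\section{Rays of the surface waves}

Put $h=1/k$ and let $t$ be the signed distance to $\Sigma$, positive in $\Omega$. If $\Sigma$ is a plane and $\lambda>0$ is constant, the function $e^{(i\xi\cdot x-\lambda t)/h}$, with $\xi$ tangent to $\Sigma$, satisfies the boundary condition. It satisfies the Helmholtz equation when $|\xi|^2=1+\lambda^2$. In general, let $g$ be the metric induced on $\Sigma$, and put
\[
\kappa=\sqrt{1+\lambda^2}>1,\qquad G=\kappa^2g .
\]
The eikonal equation for surface waves is $|d\psi|_G=1$. Below, geodesics and distances on $\Sigma$ refer to $G$.

Let $\gamma$ be a primitive closed geodesic of length $\ell$. It may have self-intersections; they are transversal and finite in number, and the other points of $\gamma$ will be called simple. Let $K(s)$ be the Gaussian curvature of $G$ along $\gamma$. The geodesic is \emph{elliptic} if the monodromy matrix of the Jacobi equation $y''+K(s)y=0$ has non-real eigenvalues $e^{\pm i\alpha}$. It is \emph{Diophantine} if, in addition, for some $c>0$,
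\begin{equation}\label{dio}
|e^{ij\alpha}-1|\ge cj^{-2},\qquad j=1,2,\dots
\end{equation}

Consider a smooth family of unit speed geodesic segments $\Gamma(\theta,\tau)$, $\tau_-(\theta)\le\tau\le\tau_+(\theta)$, where $\theta$ runs through a compact interval. Suppose that $\Gamma$ is an immersion, that the open segments are embedded and disjoint from each other and from $\gamma$, and that both ends of each segment meet $\gamma$ transversally at simple points. Suppose also that the function $\psi=\tau$ satisfies $|d\psi|_G=1$. Then the union of the open segments is called a \emph{strip}, and $\psi$ is its \emph{phase}.

We say that $\gamma$ is \emph{filling} if $\Sigma$ can be covered, up to a set of arbitrarily small area, by finitely many disjoint strips. It is \emph{stably filling} if, for all metrics $C^\infty$-close to $G$, every closed geodesic close to $\gamma$ is filling. The metric $G$, and the obstacle $(\OO,\lambda)$, are \emph{admissible} if there is an elliptic stably filling closed geodesic. An elliptic geodesic persists under perturbations, so admissibility is an open condition. It is preserved when $G$ is multiplied by a constant.

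\begin{lemma}\label{geom}
1) Every $C^\infty$ neighborhood of the unit ball contains a strictly convex body whose induced metric is admissible.

2) Every conformal class on a closed connected oriented surface contains an admissible metric.

3) The geodesic $\gamma$ of an admissible obstacle can be made Diophantine by an arbitrarily $C^\infty$-small change of $\lambda$. If $\lambda$ is constant and $\OO$ is strictly convex, this can be done by an arbitrarily small change of $\Sigma$ instead.
\end{lemma}

This lemma is proved in section 7. Here is how the geometry will be used. Let $\ve$ be a high power of $h$. A resonant wave of size $\ve^{-2}$ circulates along $\gamma$. Gratings of size $\ve$ beside $\gamma$ draw from it waves of size $\ve^{-1}$, which travel along the strips and are then returned to $\gamma$. Further gratings of size $\ve$ on the strips convert these waves into a field of size one. On the lit side this field cancels the reflected wave, and on the dark side it fills the shadow. The two stages are used because a wave on an elliptic geodesic survives the gratings made for earlier frequencies, but covers almost none of the surface.

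\section{Outline of the proof of Theorems \ref{t1} and \ref{t2}}

The two theorems are proved together. For a small real $q\in C^\infty(\Sigma)$ we define a perturbed obstacle, with exterior $\Omega_q$, in one of two ways:
\begin{align*}
&\text{shape case (Theorem \ref{t1}):} &&\Sigma_q=\{x+hq(x)n(x)\},\quad \lambda_q=\lambda=\text{const};\\
&\text{impedance case (Theorem \ref{t2}):} &&\Sigma_q=\Sigma,\quad \lambda_q=\lambda+q .
\end{align*}
A quantity is \emph{negligible} if it is $O(h^\infty)$ together with all its derivatives. The following is the main lemma.

\begin{lemma}\label{main}
Let the obstacle be admissible, with $\gamma$ Diophantine, and let $\eta>0$. There is an open set $\Sigma_1\subset\Sigma$, whose complement has area less than $\eta^2$, with the following property.

Let $u^0_k$ be solutions of the Helmholtz equation in a fixed neighborhood of $\Sigma$ which have an expansion
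\begin{equation}\label{target}
u^0_k\sim e^{ik\omega\cdot x}\sum_{j\ge0}k^{-j}A_j(x)
\end{equation}
in $C^\infty$, where the sets $\Sigma\cap\operatorname{supp}A_j$ lie in one compact subset of $\Sigma_1$. Assume that
\begin{equation}\label{flux0}
\Im\int_\Sigma\overline{u^0_k}\,\frac{\partial u^0_k}{\partial n}\,dS=O(k^{-\infty}).
\end{equation}
Then there are a sequence $h\to0$ and constants $C,C_l$ such that the following holds, in either case, for every sufficiently large $N$, with $\ve=h^N$ and $k=1/h$. There exist a real $q\in C^\infty(\Sigma)$ and a function $E\in C^\infty(\overline{\Omega_q})$, supported in a fixed ball, such that
\begin{gather}
\|q\|_{C^l}=O(\ve h^{-C_l})\ \text{ for all }l,\qquad \|E\|_{C^1}=O(\ve^{-2}h^{-C}),\label{size}\\
(\Delta+k^2)E=O(h^\infty)\ \text{ in }\Omega_q,\qquad
\Big(\frac{\partial}{\partial n}+k\lambda_q\Big)(u^0_k+E)=O(\ve^3h^{-C})\ \text{ on }\Sigma_q.\label{resid}
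\end{gather}
The exponents $C,C_l$ do not depend on $N$.
\end{lemma}

Thus the boundary condition can be nearly satisfied by adding to $u^0_k$ a large field which does not radiate. The frequency is nearly resonant, so no non-trapping estimate is available to justify this approximation. We use instead an estimate in the mean over $k$, in the spirit of \cite{ES,LV,LSW}.

Let $f$ be a bounded antilinear functional on $H^1(\Omega)$ with bounded support, and denote its norm by $\|f\|$. Let $v=R(k)f$ be the outgoing solution of
\begin{equation}\label{weak}
\int_\Omega(\nabla v\cdot\nabla\overline\varphi-k^2v\overline\varphi)\,dx-k\int_\Sigma\lambda v\overline\varphi\,dS=f(\varphi),\qquad\varphi\in C_0^\infty(\overline\Omega).
\end{equation}

\begin{theorem}\label{apr}
Let $\lambda$ be real, $k_0\ge1$, $0<\delta\le1$ and $I=[k_0,k_0+\delta]$. If $f(k)$, $k\in I$, is a $C^1$ family of such functionals supported in a fixed ball, then
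\begin{equation}\label{mean}
\int_I\big\|(R(k)f(k))_\infty\big\|^2_{L_2(S^2)}dk\le4\pi\Big(\|f(k_0)\|+\delta\max_I\|f'\|\Big)^2 .
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} First let $f$ be independent of $k$. If $\Im k>0$, the form in (\ref{weak}), divided by $k$ and evaluated at $\varphi=v$, has imaginary part $-\Im k\,(|k|^{-2}\|\nabla v\|^2+\|v\|^2)$. Hence (\ref{weak}) has a unique solution $v\in H^1(\Omega)$, analytic in $k$. The function $F(k)=k\overline{f(v)}$ is analytic in the upper half-plane, and
\[
\Im F(k)=\Im k\,\big(\|\nabla v\|^2+|k|^2\|v\|^2\big)\ge0 .
\]
Since $|F|\le|k|\,\|f\|\,\|v\|_{H^1}$, it follows that $|F(k)|\le|k|^2\|f\|^2/\Im k$ for $|k|\ge1$. By limiting absorption, $F$ is continuous up to $I$, where Green's formula gives $\Im F=k^2\|v_\infty\|^2$. A non-negative harmonic function dominates the Poisson integral of its boundary values on $I$. Therefore
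\[
\frac1{2\pi\delta}\int_Ik^2\|v_\infty\|^2dk\le\Im F(k_0+i\delta)\le\frac{2k_0^2}{\delta}\|f\|^2,
\]
which gives (\ref{mean}). In general, write $f(k)=f(k_0)+\int_{k_0}^kf'(\tau)\,d\tau$ and apply Minkowski's inequality in $L_2(I\times S^2)$. The proof is complete.

\medskip
In Lemma \ref{main} the product of the size of $E$ and the size of the error is $O(\ve h^{-2C})$. Theorem \ref{apr} will show that this is all that is needed: at some frequency near $1/h$ the exact solution radiates very little. The part of the plane wave which meets $\Sigma\setminus\Sigma_1$ will be estimated by unitarity. Baire's theorem then produces one obstacle for infinitely many frequencies.

\section{Waves on a strip and on the closed geodesic}

\textbf{Evanescent fields.} We recall the parametrix in the elliptic region $\{|\xi|_g>1\}\subset T^*\Sigma$; see \cite{V} for this construction and \cite{Z} for the semiclassical calculus. Put $\rho=\sqrt{|\xi|_g^2-1}$ and $T=t/h$. One looks for a pseudodifferential operator $\Pi$ on $\Sigma$, depending on $T$, with symbol
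\[
e^{-\rho T}\sum_{j\ge0}h^jp_j(x,\xi,T),
\]
where the $p_j$ are polynomials in $T$. After a Taylor expansion of the coefficients in $t$, the Helmholtz equation becomes a sequence of equations $(\partial_T^2-\rho^2)(e^{-\rho T}p_j)=e^{-\rho T}\times(\text{a known polynomial})$. Each has a unique polynomial solution with a given value at $T=0$.

Fix a compact subset of the elliptic region which contains the covectors of all the surface waves used below. If $f$ is polynomially bounded in $1/h$ and microlocalized in this set, we obtain, after a cut-off in $t$, a function $\Pi f$ supported in a small fixed neighborhood of $\Sigma$. Up to negligible terms,
\[
(h^2\Delta+1)\Pi f=0\ \text{ for }t\ge-h,\qquad\Pi f|_\Sigma=f,\qquad h\partial_t\Pi f|_\Sigma=-\Lambda f .
\]
Here $\Lambda$ is a semiclassical pseudodifferential operator with principal symbol $\rho$. The higher derivatives $(h\partial_t)^j\Pi f|_\Sigma$ are also given by pseudodifferential operators. We use the same letter for $f$ and $\Pi f$. By Green's formula, with the scalar product of $L_2(\Sigma,dS)$,
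\begin{equation}\label{sym}
\langle\Lambda f_1,f_2\rangle=\langle f_1,\Lambda f_2\rangle+O(h^\infty).
\end{equation}

\textbf{The boundary operator.} Write the Euclidean metric as $dt^2+g_t$. The perturbed boundary condition is $B(q)U=0$, where $B(q)U=(h\partial_t+\lambda+q)U|_{t=0}$ in the impedance case, and
\[
B(q)U=\Big[h\partial_tU-\langle h\,dq,h\,d_xU\rangle_{g_t}+\lambda\sqrt{1+|h\,dq|^2_{g_t}}\;U\Big]_{t=hq}
\]
in the shape case. The latter expression is $h(\partial_n+k\lambda)U|_{\Sigma_q}$ multiplied by the square root. Let $B(q)=B_0+B_1(q)+\dots$ be the Taylor expansion in $q$. On evanescent fields, $B_0=\lambda-\Lambda$.

Let $V$ be an evanescent field with $B_0V$ negligible on the support of $q$. Then, up to negligible terms,
\begin{equation}\label{B1}
B_1(q)V=\begin{cases}qV&\text{(impedance case)},\\
-h^2\operatorname{div}_g(q\nabla_gV)-(\kappa^2-h\lambda H)qV&\text{(shape case)},\end{cases}
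\end{equation}
where $H=\Delta t|_\Sigma$. Indeed, in the shape case $B_1(q)V=q(h^2\partial_t^2+\lambda h\partial_t)V-h^2\langle dq,dV\rangle_g$. It remains to substitute $h^2\partial_t^2V=-V-h^2\Delta_gV-h^2H\partial_tV$ and $h\partial_tV=-\lambda V$.

\medskip
\textbf{Amplitudes and zones.} Let $(s,y)$ be Fermi coordinates along $\gamma$, with $s\in\RR/\ell\mathbb Z$, and put $Y=y/\sqrt h$. A \emph{wave} is a function $e^{i\Phi/h}a$ with a smooth real phase $\Phi$. Its amplitude $a$, which may depend on $h$, is called \emph{slow} if all its derivatives in $x$ are $O(h^{-C})$ with one exponent $C$. It is called \emph{scaled} if all the functions $Y^j\partial^\alpha_{s,Y}a$ are $O(h^{-C})$ with one exponent $C$.

For these amplitudes and their products, each of the pseudodifferential operators $A$ above has the standard expansion
\begin{equation}\label{wkb}
A(e^{i\Phi/h}a)\sim e^{i\Phi/h}\sum_{j\ge0}h^jD_ja .
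\end{equation}
Here $D_j$ is a differential operator of order at most $j$, and $D_0$ is the principal symbol at $(x,d\Phi)$. Each term gains a factor $h$ for slow amplitudes and $\sqrt h$ for scaled ones. Hence $A$ preserves the phase, the type of the amplitude and its support, up to negligible terms. If $D_0\ne0$, the equation $A(e^{i\Phi/h}a)=e^{i\Phi/h}r$ can be solved in the same sense by iteration, with $\operatorname{supp}a\subset\operatorname{supp}r$. Asymptotic series are summed by Borel's lemma, which does not enlarge supports.

Choose finitely many disjoint strips, and a compact set in the interior of each of them, so that the union $\Sigma_1$ of the interiors of these sets omits an area less than $\eta^2$. We call these compact sets the \emph{radiation zones}. For small $h$, the part of a strip where $\sqrt h\le\operatorname{dist}(x,\gamma)\le2\sqrt h$ has two components, one at each end. We call them the \emph{contact zones}. In them $1\le|Y|\le2$.

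A \emph{beam} is a function which vanishes outside one strip and has on it the form
\[
\chi_0\big(\operatorname{dist}(x,\gamma)/\sqrt h\big)\,e^{i\psi/h}b .
\]
Here $b$ is slow and vanishes near the two lateral sides of the strip, and $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{beam}
Let $r$ be a slow amplitude supported in the radiation zone $Z$ of a strip. There is a beam $V$ such that $B_0V-e^{i\psi/h}r$ is, up to a negligible term, a sum of two waves with phase $\psi$ and scaled amplitudes supported in the contact zones. If $r=0$, one can take $b=b_0+O(h)$, where $b_0$ is independent of $h$ and does not vanish on $Z$.
\end{lemma}

\noindent\textbf{Proof.} We have $\rho(x,d\psi)=\lambda$. So in (\ref{wkb}) for $A=B_0$ and $\Phi=\psi$ the term $D_0$ vanishes, and $D_1=i\lambda^{-1}\nabla_g\psi\cdot\nabla+c(x)$ is a transport operator along the segments of the strip. We solve the transport equations successively, with zero data at the initial end. If $r=0$, we take instead for $b_0$ initial data which vanish near the lateral sides and are positive on all segments meeting $Z$. The cut-off $\chi_0$ produces the terms in the contact zones. The proof is complete.

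\medskip
Given $\nu\in(2\pi/\ell)\mathbb Z$, a \emph{ring wave} is a function $e^{i\nu s}a(s,Y)$ with a scaled $\ell$-periodic amplitude, cut off to a fixed small neighborhood of $y=0$. Near a self-intersection of $\gamma$ the contributions of the branches are added. Ring waves are negligible at any fixed distance from $\gamma$.

\begin{lemma}\label{ring}
Let $\gamma$ be Diophantine. There are a sequence $h\to0$, numbers $\nu=\nu(h)$ with $\nu-1/h$ bounded, and a ring wave $v$ with amplitude $a_0+O(\sqrt h)$, where $a_0$ is independent of $h$ and has no zeros, such that the following holds.

1) $B_0v$ is negligible.

2) If $F$ is a ring wave and $\langle F,v\rangle=O(h^\infty)$, then there is a ring wave $W$ with $B_0W-F$ negligible.

3) There is a real function $q_*(s,Y)\in C_0^\infty$, supported near a simple point of $\gamma$ and in $|Y|<1/2$, such that $|\Re\langle B_1(q_*)v,v\rangle|\ge ch^{3/2}$ with $c>0$.
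\end{lemma}

The proof is given in Appendix I. We call the support of $q_*$ the \emph{tuning zone}. For small $h$ all the zones are pairwise disjoint.

\section{Construction of the approximate solution}

To each contact zone and each radiation zone we attach a \emph{carrier} $V=e^{i\Phi_0/h}a$ and a second phase $\Phi_1$.
\begin{itemize}
\item In a contact zone the carrier is $v$, with $\Phi_0=s$ and $\Phi_1=\psi$. The factor $e^{i(\nu-1/h)s}$ is included in the amplitude. Amplitudes in this zone are scaled.
\item In a radiation zone the carrier is the beam of Lemma \ref{beam} with $r=0$, with $\Phi_0=\psi$ and $\Phi_1=\omega\cdot x$. Amplitudes in this zone are slow.
\end{itemize}
In both cases $B_0V$ is negligible in the zone, $|a|$ is bounded below there, and
\begin{equation}\label{angle}
|d\Phi_0|_G=1+O(h),\qquad\langle d\Phi_1-d\Phi_0,d\Phi_0\rangle_G\le-c<0 .
\end{equation}
In a contact zone this follows from the transversality of the strip to $\gamma$. In a radiation zone it follows from $|d(\omega\cdot x)|_G\le1/\kappa<1$. Put
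\[
\Phi_j=\Phi_0+j(\Phi_1-\Phi_0),\qquad j\in\mathbb Z .
\]

The next lemma shows that a real grating removes any complex error, except one having the phase of the carrier.

\begin{lemma}\label{grating}
Let $r=\sum_{j\ne0}e^{i\Phi_j/h}r_j$ be a finite sum of waves supported in a contact or radiation zone. There are a real function $q$, which is a finite sum of waves with phases $j(\Phi_1-\Phi_0)$, and a finite sum $f$ of evanescent waves with phases $\Phi_j$, $j\le-1$, such that $B_1(q)V+B_0f+r$ is negligible. Both $q$ and $f|_\Sigma$ are supported in the zone.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{B1}), the function $B_1(q_je^{ij(\Phi_1-\Phi_0)/h})V$ is a wave with phase $\Phi_j$. Its amplitude is $c_jaq_j$ plus a differential expression in $q_j$ of relative size $O(\sqrt h)$. Here $c_j=1$ in the impedance case, and in the shape case
\[
c_j=\langle d\Phi_j,d\Phi_0\rangle_g-\kappa^2=j\kappa^2\langle d\Phi_1-d\Phi_0,d\Phi_0\rangle_G+O(h).
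\]
By (\ref{angle}), $|c_ja|$ is bounded below for $j\ge1$. So for each $j\ge1$ we can find $q_j$ by iteration in such a way that this wave cancels $e^{i\Phi_j/h}r_j$. Put
\[
q=2\Re\sum_{j\ge1}q_je^{ij(\Phi_1-\Phi_0)/h}.
\]
The conjugate terms produce waves with phases $\Phi_{-j}$. Thus only phases $\Phi_j$ with $j\le-1$ remain in $B_1(q)V+r$. For these, (\ref{angle}) gives $\langle d\Phi_j,d\Phi_0\rangle_G\ge1+c+O(h)$. Hence $|d\Phi_j|_g\ge\kappa(1+c/2)$, so these waves lie in the elliptic region and the symbol $\lambda-\rho(x,d\Phi_j)$ is bounded away from zero. They are removed by inverting $B_0$ with the help of (\ref{wkb}). The proof is complete.

\medskip
\noindent\textbf{Proof of Lemma \ref{main}.} Let $h$ run through the sequence of Lemma \ref{ring}. We regard $\ve$ at first as a formal parameter and construct
\[
U=v+\ve U_1+\dots+\ve^4U_4,\qquad q=\ve q^{(1)}+\dots+\ve^4q^{(4)},
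\]
so that the coefficients of $\ve^0,\dots,\ve^4$ in $B(q)U$ are negligible. The $q^{(m)}$ will be sums of gratings from Lemma \ref{grating} and real multiples of $q_*$. The $U_m$ will be sums of beams, ring waves and functions $f$ from Lemma \ref{grating}, except that $U_2$ also contains the term $u^0_{1/h}$. None of these coefficients depends on $\ve$, and each of their derivatives is polynomially bounded in $1/h$.

We first record the structure of such expressions, up to negligible terms. In a contact or radiation zone, each $U_m$ and each of its derivatives is a finite sum of waves with the phases $\Phi_j$ and the amplitude type of that zone. This holds because the strips and the zones are disjoint, ring waves are negligible in the radiation zones, and $u^0_{1/h}$ is negligible on $\Sigma$ outside them. In the tuning zone only ring waves are present. Multiplication by $q^{(m)}$ or $h\,dq^{(m)}$ preserves this structure. Consequently, every term of the Taylor expansion of $B(q)U$ which contains $q$ is a sum of waves of the kinds just listed, supported in the zones.

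The coefficient of $\ve^0$ is $B_0v$, which is negligible. Let $1\le m\le4$, and suppose that the coefficients of the lower powers have been made negligible. As a provisional value of $U_m$ take the sum of the carrier beams if $m=1$, the function $u^0_{1/h}$ if $m=2$, and zero if $m\ge3$. By Lemma \ref{beam} and (\ref{target}), the whole coefficient of $\ve^m$ then has the structure described above. We remove it in three steps.

\emph{Step 1: radiation zones.} For $m=1$ there is nothing to remove. For $m\ge2$ apply Lemma \ref{grating} to the terms with $j\ne0$. Add the grating to $q^{(m-1)}$ and the function $f$ to $U_m$. In this zone $v$ is negligible and $U_1$ is the carrier. So the lower coefficients are unaffected, and the coefficient of $\ve^m$ changes by exactly the expression in that lemma. Remove the term with $j=0$ by adding to $U_m$ a beam from Lemma \ref{beam}. This creates new terms only in the contact zones, with phase $\Phi_1=\psi$.

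\emph{Step 2: contact zones.} Apply Lemma \ref{grating} to the terms with $j\ne0$. Add the grating to $q^{(m)}$ and the function $f$ to $U_m$.

\emph{Step 3: the closed geodesic.} The remaining terms have phase $s$ and are supported in the contact and tuning zones. They form a ring wave. By part 3 of Lemma \ref{ring}, we can add to $q^{(m)}$ a polynomially bounded real multiple of $q_*$ so that the resulting ring wave $F$ satisfies $\Re\langle F,v\rangle=0$. We claim that
\begin{equation}\label{balance}
\Im\langle F,v\rangle=O(h^\infty).
\end{equation}

To see this, put $\ve=h^N$, with $N$ large, in the functions $U,q$ constructed so far. Then $|q|\le1$ for small $h$, and $U$ satisfies the Helmholtz equation up to a negligible error between $\Sigma_q$ and a fixed surface $t=t_0$ on which the evanescent fields vanish. The flux of $U$ through the latter surface is negligible by (\ref{flux0}). Hence the same is true of its flux through $\Sigma_q$. Since $\lambda_q$ is real, this means that
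\[
\Im\int_\Sigma\overline{U|_{\Sigma_q}}\;B(q)U\;J\,dS=O(h^\infty),
\]
where $J=1+O(\ve h^{-C})$ is a real Jacobian. By Taylor's formula, $U|_{\Sigma_q}=v+O(\ve h^{-C})$ and $B(q)U=\ve^mF+O(\ve^{m+1}h^{-C})$. Therefore $\Im\langle F,v\rangle=O(h^{N-C'})$, where $C'$ is independent of $N$. But $F$ and $v$ do not depend on $N$, and (\ref{balance}) follows.

Part 2 of Lemma \ref{ring} now allows us to remove $F$ by adding a ring wave to $U_m$. This completes the induction.

Finally put $\ve=h^N$ and $E=\ve^{-2}U-u^0_{1/h}$. The function $E$ is a sum of evanescent fields, and Taylor's formula gives $B(q)U=O(\ve^5h^{-C})$. This proves (\ref{size}) and (\ref{resid}).

\section{Asymptotic behavior of the total cross section}

\begin{lemma}\label{dense}
Let the obstacle be admissible, with $\gamma$ Diophantine. Let $\omega\in S^2$, $\beta\in\RR$ and $\eta>0$. In either case, there are arbitrarily large $k$ and arbitrarily $C^\infty$-small perturbations of the obstacle for which
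\[
\Big|\sqrt{\sigma(k,\omega)}-|e^{i\beta}-1|\sqrt{\Theta(\omega)}\Big|<5\eta .
\]
\end{lemma}

\noindent\textbf{Proof.} Take coordinates $x=(x',z)$ with $z=\omega\cdot x$. Fix $\vartheta\in C_0^\infty(\{|\xi|<1/2\})$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. For $\chi\in C_0^\infty(\RR^2)$ put
\[
\mathcal H_k\chi(x)=\frac1{(2\pi)^2}\int\vartheta(\xi/k)\,\widehat\chi(\xi)\,e^{i\xi\cdot x'+iz\sqrt{k^2-|\xi|^2}}\,d\xi .
\]
This is an entire solution of the Helmholtz equation. Expanding the square root gives
\begin{equation}\label{parax}
\mathcal H_k\chi\sim e^{ikz}\Big(\chi+\sum_{j\ge1}k^{-j}P_j(z,\Delta_{x'})\Delta_{x'}\chi\Big)
\end{equation}
with polynomials $P_j$. The expansion holds in the Schwartz topology in $x'$, locally uniformly in $z$, and can be differentiated.

The function $\mathcal H_k\chi$ is a superposition of plane waves whose density on $S^2$ has $L_2$ norm at most $(k/2\pi)\|\chi\|_{L_2}$. The far field operator $\mathcal F$ has norm at most $4\pi/k$, since $I+(ik/2\pi)\mathcal F$ is unitary. Thus, for any obstacle with real impedance, the field $u^\chi$ scattered from $\mathcal H_k\chi$ satisfies
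\begin{equation}\label{unit}
\|u^\chi_\infty\|\le2\|\chi\|_{L_2}.
\end{equation}

Let $\Sigma_1$ be as in Lemma \ref{main}, and let $D$ be the projection of $\overline\OO$ on the $x'$-plane. By Sard's theorem, the points of $\Sigma$ where $\omega$ is tangent project onto a compact null set, which contains $\partial D$. Choose $\chi$ with $0\le\chi\le1$ and $\|\chi\|_{L_2}<\eta$, equal to $1$ near this set and near the projection of $\Sigma\setminus\Sigma_1$. Let $\chi_1=1-\chi$ on $D$ and $\chi_1=0$ elsewhere. Then $\chi_1\in C_0^\infty$ and $\big|\|\chi_1\|_{L_2}-\sqrt\Theta\big|<\eta$.

Next we construct a forward beam whose sources lie in $\OO$. For $x'$ near $\operatorname{supp}\chi_1$, the line through $x'$ meets $\Sigma$ transversally. Choose a smooth function $\zeta(x)$ which, on these lines, passes from $0$ to $1$ strictly inside their first chord in $\OO$. We also require that $\zeta=0$ for $z\le-z_0$, that $\zeta=1$ for $z\ge z_0$, and that $\zeta$ depend only on $z$ for large $|x'|$. Put $\widetilde w=\zeta\mathcal H_k\chi_1$. By (\ref{parax}), a fixed cut-off splits $(\Delta+k^2)\widetilde w$ into a part $F_0$ supported in a compact subset of $\OO$ and a part $F_1$ which is $O(k^{-\infty})$ in the Schwartz space. Let
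\[
w_k=-\frac{e^{ik|x|}}{4\pi|x|}*F_0 .
\]
The Fourier transform in $x'$ shows that $\widetilde w$ is given by the same formula with $F_0+F_1$. Hence $w_k-\widetilde w$ is negligible on bounded sets, and Green's formula gives
\begin{equation}\label{wnorm}
\|(w_k)_\infty\|^2=\frac1k\Im\int\overline{w_k}F_0\,dx
=\frac1k\Im\int_{z=z_0}\overline{\widetilde w}\,\partial_z\widetilde w\,dx'+o(1)=\|\chi_1\|^2_{L_2}+o(1).
\end{equation}

Now put
\[
u^0_k=u^i_k+(e^{i\beta}-1)w_k,\qquad u^i_k=e^{ikz}-\mathcal H_k\chi .
\]
Near $\Sigma$ the functions $u^i_k$ and $\mathcal H_k\chi_1$ have the same expansion. So near each point of $\Sigma$ the function $u^0_k$ equals $u^i_k$ or $e^{i\beta}u^i_k$, up to a negligible term. This gives (\ref{target}) with the required supports. It also gives (\ref{flux0}), because the entire solution $u^i_k$ has zero flux through $\Sigma$.

Apply Lemma \ref{main} and consider the perturbed obstacle. The field scattered by it from the plane wave is
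\begin{equation}\label{split}
u=u^\chi+(e^{i\beta}-1)w_k+u',
\end{equation}
where $u'$ is the outgoing solution with $(\partial_n+k\lambda_q)(u'+u^0_k)=0$ on $\Sigma_q$. We keep $h$, $q$ and $E$ fixed, and let $k$ vary in $I=[1/h,1/h+\ve^5]$. Then $u'-E=R(k)f(k)$, where
\[
f(k)(\varphi)=\int_{\Omega_q}(\Delta+k^2)E\;\overline\varphi\,dx+\int_{\Sigma_q}(\partial_n+k\lambda_q)(u^0_k+E)\,\overline\varphi\,dS .
\]
The functions $u^0_k$ and $\partial_ku^0_k$ are polynomially bounded in $C^1$, and the trace inequality on $\Sigma_q$ is uniform. So (\ref{size}) and (\ref{resid}) give, with a larger $C$ independent of $N$,
\[
\|f(1/h)\|=O(\ve^3h^{-C}),\qquad\max_I\|f'\|=O(\ve^{-2}h^{-C}).
\]
Since $E$ has bounded support, Theorem \ref{apr} with $\delta=\ve^5$ yields
\[
\frac1{|I|}\int_I\|u'_\infty\|^2dk=O(\ve h^{-2C}).
\]
Given $l$, fix a large $N>\max(2C,C_l)$ and let $h\to0$. The perturbation tends to zero in $C^l$, and there are $k\in I$ for which $\|u'_\infty\|\to0$. The lemma now follows from (\ref{unit}), (\ref{wnorm}) and (\ref{split}).

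\medskip
\noindent\textbf{Proof of Theorems \ref{t1} and \ref{t2}.} In Theorem \ref{t1}, let $\mathcal U$ be the set of admissible strictly convex bodies in the given open neighborhood. In Theorem \ref{t2}, let it be the set of positive $\lambda$ for which $(1+\lambda^2)g$ is admissible. Both sets are open. The first is non-empty by part 1 of Lemma \ref{geom}. For the second, take an admissible metric $e^{2f}g$ from part 2 and put $\lambda=\sqrt{Ae^{2f}-1}$ with a large constant $A$.

For $\beta\in\{0,\pi\}$ and $j\in\mathbb N$, consider the elements of $\mathcal U$ for which
\begin{equation}\label{baire}
\Big|\sqrt{\sigma(k,\omega)}-|e^{i\beta}-1|\sqrt{\Theta(\omega)}\Big|<1/j\quad\text{for some }k>j .
\end{equation}
The area $\Theta$ depends continuously on the body and on $\omega$, since the tangent lines of direction $\omega$ form a null set. Hence (\ref{baire}) defines an open set. It is dense in $\mathcal U$ by part 3 of Lemma \ref{geom} and Lemma \ref{dense}. The intersection of these sets is residual. For its elements both $0$ and $4\Theta$ are limit points of $\sigma(k,\omega)$. By continuity in $k$, so are all the numbers between them. The theorems are proved.

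To obtain the Consequence, intersect the residual sets over a countable dense set of directions which contains the given ones. For an obstacle in this intersection, each condition (\ref{baire}) holds on an open dense set of directions.

\section{Existence of admissible obstacles}

\textbf{Proof of Lemma \ref{geom}.} We begin with two observations.

\medskip
\emph{(a) Changing the monodromy} (cf.\ \cite{KlT}). Let $\varrho(s)$ be supported in a short arc of simple points of $\gamma$, and let $f=\varrho(s)y^2/2$, cut off in $y$. If $G$ is replaced by $e^{2f}G$, then $\gamma$ remains a geodesic with the same arc length, and $K$ becomes $K-\varrho$. If instead $\lambda$ is constant and a strictly convex surface is displaced by $fn$, the curve and the tangent planes along it are unchanged. So $\gamma$ is again a geodesic. In this case $K$ changes by a non-zero constant times $\varrho\cdot\mathrm{II}(\gamma',\gamma')$, where the second fundamental form $\mathrm{II}$ is definite.

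In both cases any small variation $\delta K$ supported in the arc can be realized. If $y_1,y_2$ is the fundamental system of the Jacobi equation, the first variation of the monodromy matrix $M$ is
\[
M^{-1}\delta M=\int\begin{pmatrix}y_1y_2&y_2^2\\-y_1^2&-y_1y_2\end{pmatrix}\delta K\,ds .
\]
The functions $y_1^2,y_1y_2,y_2^2$ are linearly independent on every interval. So, by the implicit function theorem, $C^\infty$-small perturbations produce all matrices in a neighborhood of $M$ in $SL_2(\RR)$. The elliptic matrices satisfying (\ref{dio}) are dense in $\{|\operatorname{tr}M|\le2\}$.

This proves part 3. It also reduces parts 1 and 2 to finding a stably filling closed geodesic whose Jacobi equation has a non-zero periodic solution, for then $\operatorname{tr}M=2$.

\medskip
\emph{(b) A criterion.} Suppose that $d$ is less than the injectivity radius, and that every open geodesic segment of length $d$ crosses $\gamma$ transversally. Then $\gamma$ is stably filling.

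Both assumptions persist under perturbations, the first by \cite{E} and the second by compactness. So it suffices to show that $\gamma$ is filling. Let $\mathcal C$ be one of the finitely many components of $\Sigma\setminus\gamma$. Its completion in the intrinsic distance has a piecewise geodesic boundary with angles less than $\pi$. A shortest path between two points of $\mathcal C$ therefore stays in $\mathcal C$ and is a geodesic. It does not meet $\gamma$, so $\operatorname{diam}\mathcal C\le d$.

Take a point $P\notin\overline{\mathcal C}$ so close to $\mathcal C$ that geodesic polar coordinates centered at $P$ are valid near $\overline{\mathcal C}$. Discard the finitely many radial geodesics which pass through a self-intersection point in $\overline{\mathcal C}$ or run along $\gamma$. The others meet $\mathcal C$ in segments whose ends cross $\gamma$ transversally at simple points. These segments cover almost all of $\mathcal C$ and form smooth families, locally parametrized by the polar angle. Finitely many disjoint compact subfamilies cover $\mathcal C$ up to an arbitrarily small area. They are strips with phase $\psi=\operatorname{dist}(P,\cdot)$.

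\medskip
\emph{Surfaces near the sphere.} Consider the spheroid $x_1^2+x_2^2+x_3^2/b^2=1$ and its geodesics with Clairaut constant $c=\sin(1/4)$. During one oscillation in latitude, the longitude increases by
\[
4\int_c^1\frac{c}{r\sqrt{r^2-c^2}}\Big(1+\frac{b^2r^2}{1-r^2}\Big)^{1/2}dr .
\]
This is continuous and strictly increasing in $b$, and equals $2\pi$ for $b=1$. For large $n$ it equals $2\pi(1+1/n)$ at some $b=b_n$, and $b_n\to1$. The corresponding geodesic $\gamma_n$ is closed and invariant under rotation through $2\pi/n$. Hence every great circle tangent to the two parallels of radius $c$ is a $C^1$ limit of arcs of $\gamma_n$.

On the unit sphere, an open segment of length $1$ contains a point outside the two closed polar caps of radius $1/4$. Two of these great circles pass through that point, and at least one of them is transversal to the segment. By compactness, criterion (b) holds for $\gamma_n$ with $d=1$ when $n$ is large. Rotation about the axis gives a non-zero periodic normal Jacobi field. This proves part 1. By the uniformization theorem, it also proves part 2 for surfaces of genus zero.

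\medskip
\emph{Genus one.} The conformal class contains a flat metric. Let $\gamma$ be a simple closed geodesic. The geodesics normal to $\gamma$ on one side return to it transversally and sweep out $\Sigma\setminus\gamma$ diffeomorphically. This persists under perturbations, and arc length along these geodesics satisfies the eikonal equation. So $\gamma$ is stably filling. The constants solve the Jacobi equation.

\medskip
\emph{Higher genus.} The conformal class contains a metric $G_0$ of curvature $-1$. Let $\ell_0$ be its injectivity radius and $A=2+(\pi/\ell_0)^2$. Given a primitive closed geodesic $\gamma$, choose a smooth function $\varrho$ on it with $0\le\varrho\le A$. We require that it vanish near the self-intersections and equal $A$ on almost the whole of an arc of length $\ell_0$.

The lowest periodic eigenvalue of $-\partial_s^2+1-\tau\varrho$ is $1$ for $\tau=0$. It is negative for $\tau=1$, as the test function $\sin(\pi s/\ell_0)$ on the arc shows. So it vanishes for some $\tau\in(0,1)$. With a fixed $\chi\in C_0^\infty(\RR)$ equal to $1$ near zero, put
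\[
G=e^{2f}G_0,\qquad f=-\tfrac12\tau\varrho(s)y^2\chi(y/\delta).
\]
Then $\gamma$ is a geodesic of $G$ with $K=-1+\tau\varrho$, and its Jacobi equation has a non-zero periodic solution.

As $\delta\to0$ we have $f\to0$ in $C^1$, and $\limsup\|f\|_{C^2}\le CA$ with $C$ independent of $\gamma$. So for small $\delta$ the curvature of $G$ is at most a constant $K_0>0$ independent of $\gamma$. The geodesics of $G$ of bounded length are $C^1$-close to those of $G_0$, so $G$ has no closed geodesic shorter than $\ell_0$. By Klingenberg's lemma, the injectivity radius of $G$ is at least
\[
2d:=\min\big(\pi/\sqrt{K_0},\ \ell_0/2\big).
\]
The number $d$ does not depend on $\gamma$.

The geodesic flow of $G_0$ has a dense orbit. By the Anosov closing lemma \cite{KH}, it has closed orbits which are arbitrarily dense in the unit tangent bundle. We may therefore choose $\gamma$ so that it crosses transversally every open $G_0$-geodesic segment of length $d$. For small $\delta$ the same holds for $G$, and criterion (b) applies. The proof of Lemma \ref{geom} is complete.

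\section{Appendix I}

Here we prove Lemma \ref{ring}. The construction of $v$ follows the classical one \cite{R}; we also need the inhomogeneous equation.

\medskip
\emph{The leading operator.} The operator $\kappa^{-2}(\Lambda+\lambda)(\Lambda-\lambda)$ has principal symbol $|\xi|_G^2-1$. So microlocally near $|\xi|_G=1$,
\begin{equation}\label{factor}
-\kappa^{-2}(\Lambda+\lambda)B_0=-h^2\Delta_G-1+hQ,
\end{equation}
where $Q$ is a semiclassical pseudodifferential operator. Let $c(s)$ be its principal symbol at $(\gamma(s),ds)$. In Fermi coordinates $G=(1-Ky^2+O(y^3))ds^2+dy^2$. Apply (\ref{wkb}) with $\Phi=s$ and expand the coefficients in $y=\sqrt h\,Y$. Since $\Lambda+\lambda$ has symbol $2\lambda$ on $|\xi|_G=1$, formula (\ref{factor}) gives, for bounded $\mu$,
\[
B_0\big(e^{i(1/h+\mu)s}a\big)\sim h\,e^{i(1/h+\mu)s}\sum_{j\ge0}h^{j/2}L_j(\mu)a,
\]
\[
L_0(\mu)=e_0(s)\big(2i\partial_s+\partial_Y^2-K(s)Y^2-c(s)-2\mu\big),\qquad e_0=\frac{\kappa^2}{2\lambda}\Big|_\gamma>0 .
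\]
The $L_j$ are differential operators whose coefficients are periodic in $s$ and polynomial in $Y$ and $\mu$. They act on the space $\mathcal S$ of smooth $\ell$-periodic functions of $s$ with values in the Schwartz functions of $Y$.

Since $\gamma$ is elliptic, after a choice of the sign of $\alpha$ the Jacobi equation has a solution $y_0$ with $y_0(s+\ell)=e^{i\alpha}y_0(s)$ and $\Im(\overline{y_0}y_0')=1$. The function $p=|y_0|$ is positive and periodic, and
\[
p''+Kp=p^{-3},\qquad\int_0^\ell p^{-2}ds\equiv\alpha\pmod{2\pi}.
\]
The substitution $a=p^{-1/2}e^{ip'Y^2/(2p)}\,\widetilde a(s,X)$, $X=Y/p$, is an automorphism of $\mathcal S$. It transforms $e_0^{-1}L_0(\mu)$ into
\[
2i\partial_s+p^{-2}(\partial_X^2-X^2)-c-2\mu .
\]
Define $\mu_0$ by $\int_0^\ell(p^{-2}+c+2\mu_0)\,ds=0$. On the coefficient of the $j$-th Hermite function, the last operator with $\mu=\mu_0$ acts as $2i\partial_s-(2j+1)p^{-2}-c-2\mu_0$. The Floquet multiplier of this operator is $e^{-ij\alpha}$. For $j\ge1$ it is invertible on periodic functions, and by (\ref{dio}) the norms of the inverse in each $C^l$ grow at most polynomially in $j$. For $j=0$ it has a nowhere vanishing periodic solution, which also spans a complement of its range.

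It follows that the kernel of $L_0(\mu_0)$ is spanned by a function $a_0$ with
\begin{equation}\label{gauss}
|a_0|^2=m(s)\,e^{-Y^2/p(s)^2},\qquad m>0,
\end{equation}
and that every $f\in\mathcal S$ can be written as
\begin{equation}\label{decomp}
f=L_0(\mu_0)b+z\,e_0a_0,
\end{equation}
where $b\in\mathcal S$ and $z\in\mathbb C$ depend linearly and continuously on $f$.

\medskip
\emph{Part 1.} We solve $\sum h^{j/2}L_j(\mu)a\sim0$ with $a\sim\sum h^{j/2}a_j$ and $\mu\sim\sum h^{j/2}\mu_j$. At order $j\ge1$ the equation prescribes $L_0(\mu_0)a_j-2\mu_je_0a_0$, and it is solvable by (\ref{decomp}). Take Borel sums $a(h)$ and $\mu(h)$, continuous in $h$. There is a sequence $h\to0$ for which $\nu=1/h+\Re\mu(h)$ belongs to $(2\pi/\ell)\mathbb Z$. Let $v$ be the ring wave $e^{i\nu s}a$. Replacing $\mu$ by $\Re\mu$ in the expansion, we get
\[
B_0v=h\,\Im\mu\;e^{i\nu s}\big(2ie_0a_0+O(\sqrt h)\big)+O(h^\infty).
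\]
In scalar products of ring waves, the cross terms at the self-intersections are negligible by non-stationary phase. Indeed, the branches are transversal, and each derivative of an amplitude costs only $h^{-1/2}$. Therefore
\[
\Im\langle B_0v,v\rangle=h^{3/2}\,\Im\mu\,\big(c_0+O(\sqrt h)\big)+O(h^\infty),\qquad c_0>0 .
\]
The left side is negligible by (\ref{sym}). Hence $\Im\mu=O(h^\infty)$, and $B_0v$ is negligible.

\medskip
\emph{Part 2.} Apply (\ref{decomp}) repeatedly, gaining a factor $\sqrt h$ each time. We obtain a ring wave $W$ and a polynomially bounded number $z$ such that
\[
F=B_0W+z\,e^{i\nu s}e_0a_0+O(h^\infty).
\]
Take the scalar product with $v$. By (\ref{sym}) and part 1, $\langle B_0W,v\rangle$ is negligible. On the other hand, $|\langle e^{i\nu s}e_0a_0,v\rangle|\ge c\sqrt h$. So $z=O(h^\infty)$.

\medskip
\emph{Part 3.} In the impedance case $\langle B_1(q_*)v,v\rangle=\int q_*|v|^2dS$, and any $q_*\ge0$, $q_*\not\equiv0$, will do. In the shape case, (\ref{B1}) gives
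\[
\langle B_1(q_*)v,v\rangle=\int q_*\Big(\kappa^2\big(|h\,dv|_G^2-|v|^2\big)+h\lambda H|v|^2\Big)dS+O(h^\infty).
\]
By (\ref{factor}) and part 1, $-h^2\Delta_Gv=v-hQv+O(h^\infty)$. Hence, for bounded $Y$,
\begin{align*}
|h\,dv|_G^2-|v|^2&=\tfrac12h^2\Delta_G|v|^2-h\Re(\overline v\,Qv)+O(h^\infty)\\
&=h\big(\tfrac12\partial_Y^2|a_0|^2-\Re c\,|a_0|^2\big)+O(h^{3/2}).
\end{align*}
Thus, with a smooth real function $c_1(s)$,
\[
\langle B_1(q_*)v,v\rangle=h^{3/2}\iint q_*\big(\tfrac12\partial_Y^2|a_0|^2+c_1(s)|a_0|^2\big)\,dY\,ds+O(h^2).
\]
By (\ref{gauss}), the expression in brackets is $|a_0|^2$ times a polynomial of degree exactly two in $Y$. It does not vanish identically on any open set, so $q_*$ can be chosen to make the integral non-zero. The proof of Lemma \ref{ring} is complete.

\end{document}
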